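\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Lagrangian boundary conditions for instantons\\ beyond handle bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\one}{\mathbf 1}
\newcommand{\rG}{\mathrm G}
\newcommand{\rT}{\mathrm T}
\newcommand{\rd}{\mathrm d}
\newcommand{\cg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\section*{Contents}

\noindent
1. Introduction \hfill\pageref{sec:intro}\\
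2. The finite dimensional model \hfill\pageref{sec:model}\\
3. Reducible connections \hfill\pageref{sec:red}\\
4. Surgery \hfill\pageref{sec:surg}\\
5. Genus two \hfill\pageref{sec:two}\\
6. Higher genus \hfill\pageref{sec:high}

\section{Introduction}\label{sec:intro}

This paper describes the boundary conditions for which Salamon and Wehrheim~\cite{SW} construct instanton Floer homology. Their groups $\HF(Y,\cL)$ are attached to a $3$-manifold $Y$ with boundary $\Sigma$ and a gauge invariant Lagrangian submanifold $\cL$ of the space of $\SU(2)$-connections on $\Sigma$, subject to three axioms. The examples in~\cite{SW} come from handle bodies. We show that the axioms admit many others. In genus two we determine all diffeomorphism types; there are exactly four. In genus $g$ the number of homotopy types grows at least doubly exponentially, and the homotopy type of the handle body example is characterized as the smallest one.

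The main problem behind~\cite{SW} is the Atiyah--Floer conjecture~\cite{A}; see~\cite{DF} for a formulation and~\cite{DFL} for a proof of a variant for admissible bundles. The present paper falls short of that problem. It proves no case of the conjecture and it does not compute the Floer groups of the new boundary conditions in general. Its subject is the extent of the class on which the theory of~\cite{SW} is defined.

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$, let $\rG:=\SU(2)$, and fix standard generators $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $\pi_1(\Sigma)$. Holonomy identifies flat connections modulo based gauge transformations with the fibre $f^{-1}(\one)$ of the map
$$
f:\rG^{2g}\to\rG,\qquad f(x,y):=\prod_{i=1}^g x_iy_ix_i^{-1}y_i^{-1}.
$$
For $w\in f^{-1}(\one)$ the Atiyah--Bott form induces a $2$-form $\Omega_w$ on $\ker\rd f(w)$. By~\cite[Section~2]{SW} and~\cite[Section~4]{W}, the Lagrangians $\cL$ in question are the preimages, under holonomy, of the subsets $N\subset\rG^{2g}$ with the following properties.

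\smallskip\noindent{\bf (L1)} $N$ is a conjugation invariant submanifold of dimension $3g$, it is contained in $f^{-1}(\one)$, and $\Omega$ vanishes on its tangent spaces.

\smallskip\noindent{\bf (L2)} $N$ is compact and connected, and $\pi_1(N)=\pi_2(N)=0$.

\smallskip\noindent{\bf (L3)} Up to gauge equivalence, the zero connection is the only reducible flat connection on $Y$ with boundary value in $\cL$. It does have boundary value in $\cL$, and it is nondegenerate: a closed $\cg$-valued $1$-form on $Y$ is exact whenever its restriction to $\Sigma$ is tangent to $\cL$ at zero.

\smallskip\noindent
We call $N$ {\bf admissible} if it satisfies (L1) and (L2), and satisfies (L3) for some compact connected oriented $3$-manifold $Y$ with $\partial Y=\Sigma$. For a handle body $N$ is diffeomorphic to $\rG^g$. The set of {\bf central connections} in $N$ is
$$
Z(N):=N\cap\{\pm\one\}^{2g}.
$$

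\begin{thm}\label{thm:A}
Let $g=2$. If $N$ satisfies (L1) and (L2), then $N$ is diffeomorphic to the connected sum of $k$ copies of $S^3\times S^3$, where
$$
1\le k\le5,\qquad |Z(N)|=2k+2 .
$$
All five values of $k$ occur. The values that occur for admissible $N$ are precisely $k=1,2,3,4$.
\end{thm}

\begin{thm}\label{thm:B}
Let $g\ge2$ and let $N$ be admissible. Then the following holds.

\smallskip\noindent{\bf (i)}
There is a conjugation equivariant map $p:N\to\rG^g$ of degree $\pm1$. Hence $\dim H^*(N;\F)\ge2^g$ for every field $\F$. If equality holds for every field, then $p$ is a homotopy equivalence.

\smallskip\noindent{\bf (ii)}
The number of central connections satisfies $|Z(N)|\le\dim H^*(N;\F_2)$ and
\begin{equation}\label{eq:bounds}
2^g\le|Z(N)|\le4^g-2^{g+1}+2 .
\end{equation}
Both bounds in~\eqref{eq:bounds} are attained in every genus.
\end{thm}

\begin{thm}\label{thm:C}
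Let $g\ge4$ and $h:=\lfloor g/2\rfloor$. Then there are at least $2^{2^h-1}$ admissible boundary conditions of genus $g$, no two of which have isomorphic rational cohomology rings. They all satisfy (L3) for the same handle body $Y$.
\end{thm}

The examples are obtained by Lagrangian surgery. The moduli space of flat connections is singular at a central connection, but the based moduli space sits in a smooth symplectic manifold. There the surgery handle is invariant under the whole orthogonal group, and so it is automatically gauge invariant. The restrictions come from the fixed point sets of the conjugation action. In particular, the indicator function of $Z(N)$ is a polynomial of degree at most $g$ on $H^1(\Sigma;\F_2)$, that is, a word in a Reed--Muller code.

\begin{rmk}\label{rmk:credit}
The tools are classical. The symplectic manifold is the extended moduli space of Jeffrey~\cite{J} and Huebschmann~\cite{H}, which we use in the form given by Alekseev, Malkin, and Meinrenken~\cite{AMM}. Handle body Lagrangians in this space were studied by Manolescu and Woodward~\cite{MW} and by Daemi and Fukaya~\cite{DF}. Together with~\cite{SW,W}, this is the closest earlier work. Lagrangian surgery is due to Lalonde and Sikorav~\cite{LS} and Polterovich~\cite{P}. Reed--Muller codes on the points of order two of a torus are familiar from Nikulin's work on Kummer surfaces~\cite{N}. The argument in Lemma~\ref{le:forms} is Harrison's~\cite{Ha}, adapted to alternating forms.
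\end{rmk}

\begin{rmk}
By analogy with Lagrangian Floer theory one expects the Floer complex of a boundary condition obtained by surgery to be related to a mapping cone of the complexes of the two pieces. This is not proved here. We also do not know whether the number of homotopy types is finite when $g\ge3$.
\end{rmk}

Section~\ref{sec:model} recalls the symplectic model. Section~\ref{sec:red} studies the reducible connections in $N$ and proves the restrictions in Theorem~\ref{thm:B}. The surgery is carried out in Section~\ref{sec:surg}, which also completes the proof of Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Sections~\ref{sec:two} and~\ref{sec:high}.

\smallskip\noindent{\bf Notation.}
We write $\cg$ for the Lie algebra of $\rG$ and $T\subset\rG$ for the diagonal circle. The group $\rG$ always acts by conjugation. The symbol $\one$ also denotes the tuple $(\one,\dots,\one)$. We identify $\{\pm\one\}^{2g}$ with $H^1(\Sigma;\F_2)=\F_2^{2g}$. The connected sum of $k$ copies of a manifold $X$ is $\#_kX$. All manifolds of which we take connected sums admit orientation reversing diffeomorphisms, so orientations need not be specified.

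\section{The finite dimensional model}\label{sec:model}

In this section $g\ge1$. We use the following facts from~\cite[Sections~3, 6, and~9]{AMM}; see also~\cite{H,J}. There is an open neighbourhood $U\subset\rG^{2g}$ of $f^{-1}(\one)$, invariant under conjugation and under multiplication by $\{\pm\one\}^{2g}$, and a conjugation invariant symplectic form $\om$ on $U$ with these properties.

\begin{description}
\item[(a)] The action of $\rG$ is Hamiltonian, and its moment map $\mu:U\to\cg$ is a nonzero multiple of $\log\circ f$.
\item[(b)] For $w\in f^{-1}(\one)$ the restriction of $\om_w$ to $\ker\rd f(w)$ is $\Omega_w$.
\item[(c)] Multiplication by $\{\pm\one\}^{2g}$ preserves $\om$.
\item[(d)] Let $g=h+m$, and let $N'\subset\rG^{2h}$ and $N''\subset\rG^{2m}$ be submanifolds on which the respective products of commutators are equal to $\one$. Then the restriction of $\om$ to $N'\times N''$ is the sum of the restrictions of the forms for genus $h$ and genus $m$.
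\end{description}

\noindent
Indeed, up to normalization, $\om$ is the $2$-form of the $g$-fold fusion product of the double of $\rG$, corrected by the pullback under $\log\circ f$ of a $2$-form on $\cg$. The form on the double is an expression in pullbacks of Maurer--Cartan forms, and these do not change under multiplication by central elements. This gives~(c). The fusion term and the correction term vanish on submanifolds on which the two partial products of commutators are constant. This gives~(d).

\begin{lem}\label{le:lag}
A connected conjugation invariant submanifold $N\subset U$ satisfies (L1) if and only if it is Lagrangian with respect to $\om$.
\end{lem}

\begin{proof}
If $N$ satisfies (L1), then it is Lagrangian by~(b). Conversely, suppose that $N$ is Lagrangian. The vector fields of the action are tangent to $N$, so $\rd\mu$ vanishes on $\rT N$. Hence $\mu$ is constant on $N$. By equivariance the constant is fixed by the adjoint action and is therefore zero. Thus $N\subset f^{-1}(\one)$ by~(a), and $\Omega$ vanishes on $\rT N$ by~(b). This proves the lemma.
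\end{proof}

For $\eps\in\{\pm\one\}^g$ define
$$
A_\eps:=\{(x,y)\in\rG^{2g}\,|\,x=\eps\},\qquad
B_\eps:=\{(x,y)\in\rG^{2g}\,|\,y=\eps\}.
$$
The sets $A_\one$ and $B_\one$ are the representation spaces of the handle bodies in which the curves $\alpha_i$, respectively $\beta_i$, bound discs. They satisfy (L1) and (L2) by~\cite[Section~2]{SW}. By~(c), so do all $A_\eps$ and $B_\eps$. The $A_\eps$ are pairwise disjoint, as are the $B_\eps$, and $A_\eps$ meets $B_\eta$ transversally in the single point $(\eps,\eta)$. By~(d), the product of two submanifolds satisfying (L1) and (L2) again satisfies (L1) and (L2).

The tangent space of $\rG^{2g}$ at $\one$ is $H^1(\Sigma;\cg)$. If $\one\in N$, then the tangent space of $\cL$ at the zero connection consists of the closed $1$-forms whose cohomology classes belong to $\rT_\one N$.

\begin{lem}\label{le:L3}
Suppose that $N$ satisfies (L1) and (L2), that $N\cap A_\one=\{\one\}$, and that this intersection is transverse. Let $Y$ be the handle body in which the $\alpha_i$ bound discs, or its connected sum with an integral homology $3$-sphere. Then (L3) holds for $Y$.
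\end{lem}

\begin{proof}
We have $\pi_1(Y)=\Gamma*\Gamma'$, where $\Gamma$ is freely generated by the $\beta_i$ and $\Gamma'$ is perfect. A representation of $\pi_1(Y)$ with boundary value in $N$ has boundary value in $N\cap A_\one$, so it is trivial on $\Gamma$. If it is reducible, then its image is abelian and it is also trivial on $\Gamma'$. Moreover, restriction maps $H^1(Y;\cg)$ isomorphically onto $\rT_\one A_\one$, and $\rT_\one A_\one\cap\rT_\one N=0$. Hence the zero connection is nondegenerate. This proves the lemma.
\end{proof}

\section{Reducible connections}\label{sec:red}

Throughout this section $N$ satisfies (L1) and (L2). The fixed point set of $T$ in $\rG^{2g}$ is $T^{2g}$. Put
$$
F:=N\cap T^{2g}.
$$
The nontrivial element of the Weyl group acts on $T^{2g}$ by inversion. We denote this involution by $\iota$. It preserves $F$, and its fixed point set in $F$ is $Z(N)$.

\begin{lem}\label{le:F}
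The set $F$ is a closed orientable Lagrangian submanifold of $(T^{2g},\om)$, possibly empty.
\end{lem}

\begin{proof}
As the fixed point set of a circle action on the closed manifold $N$, the set $F$ is a disjoint union of closed submanifolds whose normal bundles admit complex structures. Since $N$ is simply connected, $F$ is orientable. At a point $w\in F$ the tangent space $\rT_wU$ is the $\om$-orthogonal direct sum of its $T$-invariant part $\rT_wT^{2g}$ and the sum of its nontrivial irreducible summands. The invariant Lagrangian subspace $\rT_wN$ splits accordingly. Each of its two parts is isotropic, and by counting dimensions each is Lagrangian. The first part is $\rT_wF$. This proves the lemma.
\end{proof}

\begin{lem}\label{le:poly}
The indicator function $\chi_Z:\F_2^{2g}\to\F_2$ of $Z(N)$ is a polynomial of degree at most $g$. If it has degree less than $g$, then the class $[F]\in H_g(T^{2g};\F_2)$ vanishes.
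\end{lem}

\begin{proof}
We use Borel cohomology $H^*_\iota$ with coefficients in $\F_2$ and write $H^*_\iota(\mathrm{pt})=\F_2[t]$. Let $a\in H^1_\iota(T)$ be the equivariant Poincar\'e dual of the fixed point $-\one$. It restricts to $0$ at $\one$ and to $t$ at $-\one$, and its nonequivariant image generates $H^1(T;\F_2)$. Let $a_1,\dots,a_{2g}$ be its pullbacks to $T^{2g}$. By the Leray--Hirsch theorem, the products $a_I:=\prod_{i\in I}a_i$ form a basis of $H^*_\iota(T^{2g})$ over $\F_2[t]$. By Lemma~\ref{le:F}, $F$ has codimension $g$. Hence its equivariant Poincar\'e dual has the form
\begin{equation}\label{eq:PD}
\sum_{|I|\le g}c_I\,t^{g-|I|}a_I,\qquad c_I\in\F_2 .
\end{equation}
Restrict this class to a fixed point $z\in\F_2^{2g}$. If $z\notin F$, the result is zero. If $z\in F$, the result is the top equivariant Stiefel--Whitney class of the normal space. This is $t^g$, because $\iota$ acts on the normal space by $-1$. Therefore
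$$
\chi_Z(z)=\sum_{|I|\le g}c_I\prod_{i\in I}z_i .
$$
The square free monomials form a basis of the space of functions on $\F_2^{2g}$. So if $\chi_Z$ has degree less than $g$, then $c_I=0$ whenever $|I|=g$. Setting $t=0$ in~\eqref{eq:PD} then gives $[F]=0$. This proves the lemma.
\end{proof}

\subsection*{Admissible boundary conditions}

Now suppose that (L3) holds for $Y$. Let $K\subset H_1(\Sigma;\Z)$ be the kernel of the map to $H_1(Y;\Q)$. It is a primitive Lagrangian sublattice of rank $g$. Choose loops $\gamma_1,\dots,\gamma_g$ that represent a basis of $K$, write them as words in the standard generators, and evaluate these words. This defines a smooth equivariant map $\rG^{2g}\to\rG^g$. We denote its restriction to $N$ by
$$
p:N\to\rG^g .
$$
Let $S\subset T^{2g}=\mathrm{Hom}(H_1(\Sigma;\Z),T)$ be the $g$-dimensional subtorus of characters that are trivial on $K$.

\begin{lem}\label{le:p}
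We have $F\cap p^{-1}(\one)=N\cap S=\{\one\}$, and the differential $\rd p(\one)$ is an isomorphism.
\end{lem}

\begin{proof}
The first equation holds by definition. A character in $S$ is trivial on the kernel of $H_1(\Sigma;\Z)\to H_1(Y;\Z)$. Since $T$ is divisible, it extends to a character of $H_1(Y;\Z)$. This extension is the holonomy of a reducible flat connection on $Y$. Hence $N\cap S=\{\one\}$ by~(L3).

The kernel of $\rd p(\one)$ consists of the classes in $\rT_\one N\subset H^1(\Sigma;\cg)$ that vanish on $K$. Such a class extends over $Y$, so it is zero by nondegeneracy. Since $\dim N=3g$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, except for the sharpness of~\eqref{eq:bounds}.]
The proof has three steps.

\medskip\noindent{\bf Step~1.} {\it The map $p$ has degree $\pm1$.}

\medskip\noindent
By Lemma~\ref{le:p}, $p^{-1}(\one)$ is the disjoint union of the isolated regular point $\one$ and a compact $T$-invariant set $C$ without fixed points. Choose disjoint invariant open neighbourhoods $V_0$ of $\one$ and $V_1$ of $C$ such that $p|_{V_0}$ is a diffeomorphism onto its image and $V_1\cap F=\emptyset$. Let $\tau$ be a $T$-equivariant Thom form of the point $\one\in\rG^g$, supported in a ball so small that it lies in $p(V_0)$ and its preimage lies in $V_0\cup V_1$. Then $p^*\tau=\tau_0+\tau_1$, where $\tau_j$ is equivariantly closed and has compact support in $V_j$. The integral of $\tau_0$ is $\pm1$. The form $\tau_1$ vanishes near the fixed point set, so its integral is zero by the localization formula~\cite{AB}. Hence $\deg p=\int_Np^*\tau=\pm1$.

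\medskip\noindent{\bf Step~2.} {\it We prove~(i).}

\medskip\noindent
By Step~1 and Poincar\'e duality, $p^*:H^*(\rG^g;\F)\to H^*(N;\F)$ is injective for every field $\F$. If both sides have dimension $2^g$ for every field, then $p$ induces an isomorphism on integral homology. Both manifolds are simply connected, so $p$ is a homotopy equivalence by Whitehead's theorem.

\medskip\noindent{\bf Step~3.} {\it We prove the inequalities in~(ii).}

\medskip\noindent
The quaternion subgroup of $\rG$ acts on $N$ through a group $\Z/2\times\Z/2$. Its centralizer in $\rG$ is $\{\pm\one\}$, so its fixed point set is $Z(N)$. The Smith--Floyd inequality~\cite[Chapter~III]{B} gives $|Z(N)|\le\dim H^*(N;\F_2)$.

Let $\Lambda:=S\cap\{\pm\one\}^{2g}$. This is a subspace of $\F_2^{2g}$ of dimension $g$. The sum of a function over the coset $z+\Lambda$ is its $g$-fold finite difference at $z$ along a basis of $\Lambda$. For a polynomial of degree at most $g$ this is independent of $z$. By Lemma~\ref{le:poly}, the parity of $|Z(N)\cap(z+\Lambda)|$ is therefore independent of $z$. By Lemma~\ref{le:p}, $\Lambda$ itself contains exactly one point of $Z(N)$. So each of the other $2^g-1$ cosets contains an odd number of points of $Z(N)$, and hence at least $1$ and at most $2^g-1$. Thus
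$$
2^g\le|Z(N)|\le1+(2^g-1)^2 ,
$$
which is~\eqref{eq:bounds}.
\end{proof}

\section{Surgery}\label{sec:surg}

In this section $g\ge2$.

\begin{prp}\label{prp:surg}
Let $N_0$ and $N_1$ satisfy (L1) and (L2). Suppose that they meet in a single point $z$, that $z$ is central, and that the intersection is transverse. Let $W\subset\rG^{2g}$ be a neighbourhood of $z$. Then there is a submanifold $N$ satisfying (L1) and (L2) that agrees with $N_0\cup N_1$ outside $W$ and is diffeomorphic to a connected sum of $N_0$ and $N_1$. Moreover,
$$
Z(N)=\bigl(Z(N_0)\cup Z(N_1)\bigr)\setminus\{z\}.
$$
\end{prp}

\begin{proof}
Shrink $W$ so that it is contained in $U$ and contains no other central point. The proof has two steps.

\medskip\noindent{\bf Step~1.} {\it Let $V:=\rT_zN_0$, equipped with an invariant inner product. There is an equivariant symplectomorphism from a neighbourhood of $z$ in $W$ onto a ball about the origin in $V\otimes\C$ that takes $N_0$ to $V$ and $N_1$ to $iV$.}

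\medskip\noindent
By Lemma~\ref{le:lag}, $N_0$ and $N_1$ are Lagrangian. The equivariant Lagrangian neighbourhood theorem, together with an equivariant chart on $N_0$ at the fixed point $z$, gives equivariant Darboux coordinates $(q,\xi)\in V\times V^*$ centered at $z$ in which $N_0=\{\xi=0\}$. By transversality $N_1$ is locally a graph over $V^*$. Since it is Lagrangian, it has the form $\{q=\rd\varphi(\xi)\}$ for a function $\varphi$ with $\rd\varphi(0)=0$. By averaging we may assume that $\varphi$ is invariant. The map $(q,\xi)\mapsto(q-\rd\varphi(\xi),\xi)$ is an equivariant symplectomorphism. It fixes $N_0$ and takes $N_1$ to $\{q=0\}$. Now identify $V\times V^*$ with $V\otimes\C$ by means of the inner product.

\medskip\noindent{\bf Step~2.} {\it We construct $N$.}

\medskip\noindent
Let $\delta>0$ be smaller than the radius of the ball. Choose an embedded curve $\gamma:\R\to\C\setminus\{0\}$ in the closed first quadrant such that $\gamma(s)=-s$ for $s\le-\delta$, $\gamma(s)=is$ for $s\ge\delta$, and $|\gamma(s)|\le\delta$ for $|s|\le\delta$. Define
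$$
Q:=\{\gamma(s)v\,|\,s\in\R,\ v\in V,\ |v|=1\}\subset V\otimes\C .
$$
The curves $\gamma$ and $-\gamma$ are disjoint, so $Q$ is an embedded copy of $\R\times S^{3g-1}$. Its tangent space at $\gamma(s)v$ is spanned by $\dot\gamma(s)v$ and the vectors $\gamma(s)v'$ with $v'\in V$ orthogonal to $v$. All Hermitian products of these vectors are real, so $Q$ is Lagrangian. It is invariant under the orthogonal group of $V$ and hence under $\rG$. It agrees with $V\cup iV$ outside the ball of radius $\delta$, and it does not contain the origin.

Let $N$ be obtained from $N_0\cup N_1$ by replacing $V\cup iV$ with $Q$ in the chart of Step~1. Then $N$ is a compact connected invariant Lagrangian submanifold of $U$, so it satisfies (L1) by Lemma~\ref{le:lag}. By construction it is a connected sum of $N_0$ and $N_1$. A connected sum of $2$-connected manifolds of dimension $3g\ge6$ is $2$-connected, so $N$ satisfies~(L2). The only central point affected is $z$. This proves the proposition.
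\end{proof}

Let $E\subset\{\pm\one\}^g$. The submanifolds $A_\eps$ with $\eps\in E$ are pairwise disjoint, and each meets $B_\one$ transversally in one central point. Apply Proposition~\ref{prp:surg} successively at these points. In each step choose $W$ so small that it misses $A_{\eps'}$ for every $\eps'\in\{\pm\one\}^g$ other than the one in use, and so that the chosen neighbourhoods are pairwise disjoint. The result is a submanifold $N_E$ that satisfies (L1) and (L2), with
\begin{equation}\label{eq:NE}
N_E\cong\#_{|E|+1}\rG^g,\qquad |Z(N_E)|=2^g+|E|\,(2^g-2).
\end{equation}
If $\one\notin E$, then $N_E$ agrees with $B_\one$ near $A_\one$. So it meets $A_\one$ transversally in the single point $\one$, and it is admissible by Lemma~\ref{le:L3}.

\begin{proof}[Proof of the sharpness of~\eqref{eq:bounds}.]
Take $E=\emptyset$ and $E=\{\pm\one\}^g\setminus\{\one\}$. In both cases $N_E$ is admissible. By~\eqref{eq:NE} the number of central connections is $2^g$ in the first case and $2^g+(2^g-1)(2^g-2)=4^g-2^{g+1}+2$ in the second. This completes the proof of Theorem~\ref{thm:B}.
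\end{proof}

\section{Genus two}\label{sec:two}

We use three standard facts about a smooth action of a circle $T$ on a closed manifold $N$ with fixed point set $F$; see~\cite{AP,B}. Cohomology is taken with rational coefficients. First, $\chi(F)=\chi(N)$. Second, the sum of the even Betti numbers of $F$ is at most that of $N$. Third, if $\dim H^*(F)=\dim H^*(N)$, then the spectral sequence of the Borel fibration degenerates and the restriction map $H^*_T(N)\to H^*_T(F)$ is injective.

\begin{proof}[Proof of Theorem~\ref{thm:A}.]
Let $g=2$ and suppose that $N$ satisfies (L1) and (L2). A closed smooth $2$-connected $6$-manifold is diffeomorphic to $\#_k(S^3\times S^3)$ for some $k\ge0$, where $k=0$ stands for $S^6$; see~\cite{Sm,Wa}. Fix this integer $k$ for $N$. By Lemma~\ref{le:F}, $F$ is a closed orientable Lagrangian surface in $T^4$. The proof has five steps.

\medskip\noindent{\bf Step~1.} {\it $F$ is nonempty.}

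\medskip\noindent
The centralizer of a subset of $\rG$ is $\rG$, a maximal torus, or $\{\pm\one\}$. So if $F$ were empty, $\SO(3)=\rG/\{\pm\one\}$ would act freely on $N$. The quotient $X$ would be a closed $3$-manifold. The homotopy exact sequence and (L2) would give $\pi_1(X)=0$ and $\pi_2(X)\cong\pi_1(\SO(3))=\Z/2$. But a closed simply connected $3$-manifold has $\pi_2(X)\cong H_2(X;\Z)\cong H^1(X;\Z)=0$.

\medskip\noindent{\bf Step~2.} {\it $F$ is connected and has genus $k$. Moreover, $k\ge1$ and}
\begin{equation}\label{eq:self}
[F]\cdot[F]=\pm(2k-2).
\end{equation}

\noindent
The even Betti numbers of $N$ add up to $2$, and each component of $F$ contributes $2$ to the corresponding sum for $F$. Hence $F$ is connected. Its genus is $k$, because $\chi(F)=\chi(N)=2-2k$. Since $F$ is Lagrangian, its normal bundle in $T^4$ is isomorphic to $\rT^*F$. This gives~\eqref{eq:self}. A sphere in $T^4$ is null homologous, so~\eqref{eq:self} excludes $k=0$.

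\medskip\noindent{\bf Step~3.} {\it $|Z(N)|=2k+2$.}

\medskip\noindent
Both $H^*(N)$ and $H^*(F)$ have dimension $2k+2$. Hence the spectral sequence degenerates and, since $H^1(N)=0$, the natural map $H^3_T(N)\to H^3(N)$ is an isomorphism. The Weyl group acts on both sides. It acts trivially on $H^3(N)$ because $\rG$ is connected. So it acts trivially on $H^3_T(N)$.

On the other hand, $H^*_T(F)=H^*(F)\otimes\Q[u]$ with $\deg u=2$. The nontrivial element of the Weyl group acts by $\iota^*$ on the first factor and by $u\mapsto-u$ on the second. The restriction map
$$
H^3_T(N)\to H^3_T(F)=H^1(F)\otimes\Q u
$$
is injective and commutes with the Weyl group. Both spaces have dimension $2k$, so it is an isomorphism. It follows that $\iota^*=-1$ on $H^1(F)$. Since $k\ge1$, the space $H^2(F)$ is spanned by a product of two classes of degree one, and so $\iota^*=1$ on $H^2(F)$. Thus $\iota|_F$ has Lefschetz number $2k+2$. Its fixed points are the points of $Z(N)$. At each of them the differential is $-1$ and the index is $+1$. This proves Step~3.

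\medskip\noindent{\bf Step~4.} {\it $k\le5$. If $N$ is admissible, then $k\le4$.}

\medskip\noindent
By Lemma~\ref{le:poly}, $1+\chi_Z$ is a polynomial of degree at most two on $\F_2^4$. A nonzero polynomial of degree at most $d$ on $\F_2^n$ is nonzero at no fewer than $2^{n-d}$ points~\cite[Chapter~13]{MS}. Hence $|Z(N)|\le12$ or $|Z(N)|=16$.

Suppose that $|Z(N)|=16$. Then $k=7$ by Step~3, and $\chi_Z$ is constant. By Lemma~\ref{le:poly} the integral class $[F]$ is divisible by two. The intersection form of $T^4$ is even, so $[F]\cdot[F]$ is divisible by eight. But $[F]\cdot[F]=\pm12$ by~\eqref{eq:self}, a contradiction. Hence $2k+2\le12$. If $N$ is admissible, then $2k+2\le10$ by~\eqref{eq:bounds}.

\medskip\noindent{\bf Step~5.} {\it All these values occur.}

\medskip\noindent
For $1\le k\le5$ choose a subset $E\subset\{\pm\one\}^2$ with $k-1$ elements. Then $N_E$ satisfies (L1) and (L2), and it is diffeomorphic to $\#_k(S^3\times S^3)$ by~\eqref{eq:NE}. For $k\le4$ we may assume that $\one\notin E$, and then $N_E$ is admissible. This proves the theorem.
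\end{proof}

\section{Higher genus}\label{sec:high}

The examples of Theorem~\ref{thm:C} are distinguished by the cup product on $H^3$. Let $\varphi$ be an alternating $n$-form on a finite dimensional rational vector space $V$. We call $\varphi$ {\bf nondegenerate} if $\varphi(v,\cdot,\dots,\cdot)\ne0$ for every $v\ne0$. A {\bf splitting} of $\varphi$ is a decomposition $V=V_1\oplus\dots\oplus V_r$ into nonzero subspaces such that $\varphi$ vanishes whenever two of its arguments lie in different summands. We call $\varphi$ {\bf indecomposable} if it has no splitting with $r\ge2$.

\begin{lem}\label{le:forms}
Let $n\ge3$ and let $\varphi$ be a nondegenerate alternating $n$-form on $V$.

\smallskip\noindent{\bf (i)} Up to the order of the summands, $\varphi$ has at most one splitting for which every $\varphi|_{V_i}$ is indecomposable.

\smallskip\noindent{\bf (ii)} If $\ell\wedge\varphi=0$ for some nonzero $\ell\in V^*$, then $\varphi$ is indecomposable.
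\end{lem}

\begin{proof}
We prove~(i). Let $P$ and $P'$ be projections onto summands of two splittings. Each of them can be moved from any argument of $\varphi$ to any other without changing the value. Using three arguments we obtain
\begin{align*}
\varphi(PP'u,v,w,\dots)&=\varphi(P'u,Pv,w,\dots)=\varphi(u,Pv,P'w,\dots)\\
&=\varphi(Pu,v,P'w,\dots)=\varphi(P'Pu,v,w,\dots).
\end{align*}
By nondegeneracy $PP'=P'P$. Hence the nonzero intersections of $V_i$ with the summands of the second splitting form a splitting of $\varphi|_{V_i}$. If this form is indecomposable, then $V_i$ is contained in one summand of the second splitting. Interchanging the two splittings proves~(i).

We prove~(ii). Suppose that $V=V'\oplus V''$ is a splitting, and write $\varphi=\varphi'+\varphi''$ and $\ell=\ell'+\ell''$ accordingly. By nondegeneracy $\varphi'$ and $\varphi''$ are nonzero. The components of $\ell\wedge\varphi$ of bidegrees $(1,n)$ and $(n,1)$ are $\ell'\wedge\varphi''$ and $\ell''\wedge\varphi'$. They vanish only if $\ell=0$. This proves the lemma.
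\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}.]
Write $g=h+m$, so that $m\ge h\ge2$, and identify $\rG^{2g}$ with $\rG^{2h}\times\rG^{2m}$. Superscripts indicate the genus. The proof has two steps.

\medskip\noindent{\bf Step~1.} {\it For every subset $J\subset\{2,3,\dots,2^h\}$ there is an admissible $N^J\subset\rG^{2g}$ that is a connected sum of $\rG^g$ and the manifolds $(\#_j\rG^h)\times\rG^m$ for $j\in J$.}

\medskip\noindent
Carry out the construction of $N_E$ in genus $h$ with the roles of $A$ and $B$ interchanged and with $\one\notin E$. For each $j\in\{2,\dots,2^h\}$ this gives a submanifold $P_j\subset\rG^{2h}$ that satisfies (L1) and (L2), is diffeomorphic to $\#_j\rG^h$, and meets $B^{(h)}_\one$ transversally in the single point $\one$.

Since $|J|\le2^h-1\le2^m-1$, we can choose pairwise distinct elements $\eps_j\in\{\pm\one\}^m\setminus\{\one\}$ for $j\in J$. The submanifolds
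$$
X_j:=P_j\times A^{(m)}_{\eps_j},\qquad j\in J,
$$
satisfy (L1) and (L2). They are disjoint from each other and from $A^{(g)}_\one$. Each of them meets $B^{(g)}_\one=B^{(h)}_\one\times B^{(m)}_\one$ transversally in a single point, and this point is central. Apply Proposition~\ref{prp:surg} successively at these points, in disjoint neighbourhoods that miss $A^{(g)}_\one$ and the other $X_j$. The resulting submanifold $N^J$ satisfies (L1) and (L2) and agrees with $B^{(g)}_\one$ near $A^{(g)}_\one$. By Lemma~\ref{le:L3} it satisfies (L3) for the handle body in which the $\alpha_i$ bound discs.

\medskip\noindent{\bf Step~2.} {\it The graded ring $H^*(N^J;\Q)$ determines $J$.}

\medskip\noindent
The $g$-fold cup product defines an alternating $g$-form $\varphi$ on $H^3(N^J;\Q)$. The ring determines $\varphi$ up to a nonzero factor. The connected sum decomposition gives a splitting
$$
H^3(N^J;\Q)=H^3(\rG^g;\Q)\oplus\bigoplus_{j\in J}H^3(X_j;\Q).
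$$
On the first summand, which has dimension $g$, the form $\varphi$ is a volume form. The summand $H^3(X_j;\Q)$ has dimension $jh+m$. In a suitable basis of its dual space the restriction of $\varphi$ is
$$
\Bigl(\sum_{i=1}^j e_{i,1}\wedge\dots\wedge e_{i,h}\Bigr)\wedge v_1\wedge\dots\wedge v_m .
$$
Each of these forms is nondegenerate and is annihilated by exterior multiplication with a nonzero linear form. By Lemma~\ref{le:forms}~(ii) each is indecomposable. By Lemma~\ref{le:forms}~(i) the dimensions $g$ and $jh+m$, $j\in J$, are invariants of the ring. Since $jh+m>g$ for $j\ge2$, they determine $J$.

There are $2^{2^h-1}$ subsets $J$. This proves the theorem.
\end{proof}

\end{document}
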